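\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title[Kolmogorov's inequality for the analytic projection]{The best constant in Kolmogorov's inequality for the analytic projection, and the norm of triangular truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the Kolmogorov--Smirnov inequality
$$\|P_+\mu\|_{L^p(\T)}\le A_p\|\mu\|,\qquad 0<p<1,$$
where $P_+\mu$ is the Cauchy transform of a complex measure $\mu$. It is given by $A_p^p=\Gamma(1-p)/\Gamma(1-\frac p2)^2$, and we describe all extremal measures. The proof rests on one elementary inequality with a plurisubharmonic minorant. This inequality also shows that the Cauchy kernel has the largest integral means on every circle, and it extends to vector and matrix measures.

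As an application at $p=1$, we prove that the norm of triangular truncation on $n\times n$ matrices is
$$\frac1\pi\Big(\log n+\gamma+\log\frac{16}\pi\Big)+\frac{\pi+o(1)}{8\log n}.$$
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

\subsection{Analytic and co-analytic projections of measures}
Let $m$ be normalized arc length on the boundary $\T$ of the unit disk $\D$. For $F$ defined in $\D$ we write
$$M_p(\rho,F)=\Big(\int|F(\rho\zeta)|^p\,dm(\zeta)\Big)^{1/p}.$$
We identify functions in the Hardy space $H^p$ with their boundary values, and write $\|\cdot\|_p$ for the quasinorm of $L^p(m)$; see \cite{DUREN}. For a measure $\mu$ on $\T$ with total variation $\|\mu\|<\infty$, put
$$P_+\mu(\zeta)=\sum_{k\ge0}\hat\mu(k)\zeta^k=\int\frac{d\mu(\eta)}{1-\zeta\bar\eta},\qquad P_-\mu(\zeta)=\sum_{k\ge1}\hat\mu(-k)\bar\zeta^{\,k}.$$
The sum $P_+\mu+P_-\mu$ is the Poisson integral of $\mu$.

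For $1<p<\infty$, Hollenbeck and Verbitsky \cite{HV} proved that $P_+$ has norm $1/\sin\frac\pi p$ on $L^p$. They integrated a pointwise inequality in two complex variables $z,w$ whose correction term is a subharmonic function of $zw$. Melentijevi\'c \cite{MEL} obtained sharp bounds for $(|P_+f|^s+|P_-f|^s)^{1/s}$ in this way. He proved the required pointwise inequalities by minimizing in one variable and then working on the curve of stationary points. Fu and Li \cite{FL} recently used a plurisubharmonic minorant to find when $P_+$ is a contraction from $L^q$ to $L^p$.

On $L^1$ the projection is unbounded, and there are two classical substitutes. One is the weak type inequality, whose sharp forms are studied in \cite{DAVIS1} for the conjugate function and in \cite{OS} for $P_+$. The other is the theorem of Kolmogorov and Smirnov:
\begin{equation}\label{KS}
\|P_+\mu\|_p\le A_p\|\mu\|,\qquad 0<p<1.
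\end{equation}

\subsection{The problem and earlier results}
Our aim is to find the least constant in \eqref{KS}. Norms of this kind are discussed in \cite[Chapter 3]{CMR}. As far as we know, the value for complex measures has remained unknown. The following cases were understood.

If $\mu$ is a probability measure, then $P_+\mu$ is subordinate to $1/(1-\zeta)$, so a point mass is extremal by Littlewood's theorem. For \emph{real} measures, Davis \cite{DAVIS2} proved that the best constant in the analogue of \eqref{KS} for the conjugate function is $\|1/\sin\theta\|_p$; see also Baernstein \cite{BAE}. For complex measures, Brevig, Llinares and Seip \cite{BLS} settled the limiting case $p=0$: the geometric mean of $|P_+f|$ is at most $\|f\|_1$.

For $0<p<1$, integrating the weak type inequality gives at best the constant $(1-p)^{-1/p}$. It will turn out that this is too large by a factor tending to $e$ as $p\to0$ and to $\pi$ as $p\to1$.

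The matrix analogue of $P_+$ is the triangular truncation $\TT$, which replaces the entries below the main diagonal by zeros. Let $K_n$ be its norm on $n\times n$ matrices with the operator norm or, equivalently, the trace norm. This is also the factorization norm $\gamma_2$ of the triangular matrix of ones, which governs the error of factorization mechanisms for private counting.

Kwapie\'n and Pe\l czy\'nski \cite{KP} showed that $K_n$ has order $\log n$. Angelos, Cowen and Narayan \cite{ACN} showed that $K_n\sim\frac1\pi\log n$, and Mathias \cite{MAT} gave explicit bounds. The best estimates known to us are those of Henzinger, Kalinin and Upadhyay \cite{HKU}:
\begin{equation}\label{gap}
0.701+o(1)\le K_n-\tfrac1\pi\log n\le0.846+o(1).
\end{equation}
We shall close this gap and find the next term.

\section{\textbf{Main results and corollaries}}

From now on
$$A_p=\Big\|\frac1{1-\zeta}\Big\|_p=\bigg(\frac{\Gamma(1-p)}{\Gamma(1-\frac p2)^2}\bigg)^{1/p},\qquad 0<p<1.$$
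The space $\C^d$ carries the Euclidean norm, and unimodular constants count as inner functions.

\begin{theorem}\label{main}
Let $0<p<1$. Every $\C^d$-valued measure $\mu$ on $\T$ satisfies
\begin{equation}\label{mainineq}
\big\|\max\{|P_+\mu|,|P_-\mu|\}\big\|_p\le A_p\|\mu\|.
\end{equation}
In particular, $A_p$ is the best constant in \eqref{KS}, both for complex measures and for functions in $L^1$.

A complex measure with $\|\mu\|=1$ satisfies $\|P_+\mu\|_p=A_p$ if and only if
\begin{equation}\label{extremal}
P_+\mu=\frac{\theta_1}{1-\theta_1\theta_2},\qquad\overline{P_-\mu}=\frac{\theta_2}{1-\theta_1\theta_2},
\end{equation}
where $\theta_1,\theta_2$ are inner functions and $\theta_2(0)=0$.
\end{theorem}

A point mass gives equality, and the Poisson kernels show that the constant is not smaller on $L^1$. For a point mass $|P_+\mu|=|P_-\mu|$ a.e. Hence the $L^1$ version of the problem treated in \cite{MEL} has the following answer, with no cutoff in $s$.

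\begin{corollary}
For $0<p<1$ and $s>0$ we have the sharp inequality
$$\big\|(|P_+\mu|^s+|P_-\mu|^s)^{1/s}\big\|_p\le2^{1/s}A_p\|\mu\|.$$
\end{corollary}

The proof of Theorem \ref{main} also removes the assumption of real values from Davis's theorem. Note that $2A_p=\|1/\sin\theta\|_p$.

\begin{corollary}\label{conj}
For $0<p<1$, the conjugate function $\tilde\mu=-i(P_+\mu-P_-\mu-\hat\mu(0))$ of a $\C^d$-valued measure satisfies $\|\tilde\mu\|_p\le2A_p\|\mu\|$. Equality holds for $\mu=\delta_1-\delta_{-1}$.
\end{corollary}

The Cauchy kernel is extremal on the smaller circles as well. For $p\ge1$ this is Minkowski's inequality, so the content of the next theorem lies in the range $p<1$.

\begin{theorem}\label{radii}
For every $\C^d$-valued measure $\mu$, every $p>0$ and every $0<\rho<1$,
$$M_p(\rho,P_+\mu)\le\|\mu\|\,M_p\Big(\rho,\frac1{1-\zeta}\Big).$$
\end{theorem}

Integrating in $\rho$ and using Gauss's formula for ${}_2F_1(\frac p2,\frac p2;\alpha+2;1)$, we obtain the norm into the Bergman spaces.

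\begin{corollary}
Let $\alpha>-1$ and $0<p<\alpha+2$. Then the following inequality is sharp:
$$\frac{\alpha+1}\pi\int_\D|P_+\mu|^p(1-|\zeta|^2)^\alpha\,dA\le\frac{\Gamma(\alpha+2)\Gamma(\alpha+2-p)}{\Gamma(\alpha+2-\frac p2)^2}\|\mu\|^p.$$
\end{corollary}

For matrices we write $\|X\|_{S_p}=(\sum_js_j(X)^p)^{1/p}$, where $s_j(X)$ are the singular values. The variation of a matrix measure is taken in the trace norm $S_1$.

\begin{theorem}\label{matrix}
Let $0<p<1$. Every $n\times n$ matrix measure $\mu$ and every $n\times n$ matrix $X$ satisfy
$$\Big(\int\|P_+\mu\|_{S_p}^p\,dm\Big)^{1/p}\le A_p\,n^{\frac1p-1}\|\mu\|,\qquad\|\TT X\|_{S_p}\le A_p\,n^{\frac1p-1}\|X\|_{S_1}.$$
The first inequality is sharp for each $n$. In the second, $A_p$ is the least constant valid for all $n$.
\end{theorem}

In the last result, $\gamma$ is Euler's constant.

\begin{theorem}\label{trunc}
As $n\to\infty$,
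$$K_n=\frac1\pi\Big(\log n+\gamma+\log\frac{16}\pi\Big)+\frac\pi{8\log n}+o\Big(\frac1{\log n}\Big).$$
\end{theorem}

Since $\frac1\pi(\gamma+\log\frac{16}\pi)\approx0.7019$, the lower bound in \eqref{gap} is the true limit. We do not obtain a formula for $K_n$ at fixed $n$.

Section 3 states the elementary inequalities and deduces \eqref{mainineq}, Corollary \ref{conj} and Theorem \ref{matrix} from them. The elementary inequalities are proved in Section 4. Sections 5, 6 and 7 contain the proofs of Theorem \ref{radii}, of the case of equality in Theorem \ref{main}, and of Theorem \ref{trunc}.

\section{\textbf{Theorems \ref{main} and \ref{matrix} via a plurisubharmonic minorant}}

For $\lambda>0$ and $t\in\C$ define
$$E_\lambda(t)=\frac{\Re\xi}\lambda-\log\Big|\frac{\lambda+\xi}2\Big|,\qquad\text{where}\quad\xi^2=\lambda^2+4t,\quad\Re\xi\ge0.$$
If $\xi$ is purely imaginary, both choices give the same value. The function $E_\lambda$ is continuous, and $E_\lambda(t)=E_1(t/\lambda^2)-\log\lambda$. Moreover,
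\begin{equation}\label{potential}
E_1(t)=1+\int_0^4\log|1+ut|\,d\nu(u),\qquad d\nu(u)=\frac{\sqrt{4-u}}{2\pi u^{3/2}}\,du.
\end{equation}
Indeed, off the ray $(-\infty,-\frac14]$ the two sides are real parts of analytic functions equal to $1$ at the origin. Their derivatives are $2/(1+\sqrt{1+4t})$ and $\int u(1+ut)^{-1}d\nu(u)$. Both have the Taylor series $\sum_kc_k(-t)^k$, where $c_k$ are the Catalan numbers. On the ray, \eqref{potential} follows by continuity.

Thus $E_\lambda$ is subharmonic in $\C$, and it is increasing on $[-\lambda^2/4,\infty)$. For an $n\times n$ matrix $B$, let $\tr E_\lambda(B)$ be the sum of the values of $E_\lambda$ at the eigenvalues of $B$. By \eqref{potential},
\begin{equation}\label{trE}
\tr E_\lambda(B)=n(1-\log\lambda)+\int_0^4\log|\det(I+u\lambda^{-2}B)|\,d\nu(u),
\end{equation}
which is a plurisubharmonic function of $B$.

\begin{lemma}\label{scalar}
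For all $z,w\in\C$ and $\lambda>0$,
$$\log\max\{|z|,|w|\}\le\frac{|z+\overline w|}\lambda-E_\lambda(zw).$$
\end{lemma}

\begin{lemma}\label{mat}
For every $d\times n$ matrix $Z$, every $n\times d$ matrix $W$ and every $\lambda>0$,
$$\frac12\log\det(Z^*Z)\le\frac{\|Z+W^*\|_{S_1}}\lambda-\tr E_\lambda(WZ).$$
If $n=1$, the left side may be replaced by $\log\max\{|Z|,|W|\}$.
\end{lemma}

We postpone the proofs and integrate.

\begin{proposition}\label{geom}
Let $Z$ and $W$ be $d\times n$ and $n\times d$ matrix functions, analytic in a neighbourhood of $\overline\D$. Let $a>0$. Suppose that all eigenvalues of $W(0)Z(0)$ lie in $[-a,\infty)$, and that $\frac1n\int\|Z+W^*\|_{S_1}\,dm\le A$. Then
$$\frac1{2n}\int\log\det(Z^*Z)\,dm\le\log\frac{A+\sqrt{A^2+4a}}2.$$
If $n=1$, the left side may be replaced by $\int\log\max\{|Z|,|W|\}\,dm$.
\end{proposition}

\begin{proof}
Take $\lambda=\sqrt{A^2+4a}$. By \eqref{trE}, Jensen's inequality and the monotonicity of $E_\lambda$,
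$$\frac1n\int\tr E_\lambda(WZ)\,dm\ge\frac1n\tr E_\lambda(W(0)Z(0))\ge E_\lambda(-a)=\frac A\lambda-\log\frac{\lambda+A}2.$$
It remains to integrate Lemma \ref{mat} over $\T$.
\end{proof}

For scalar functions with $W(0)=0$, letting $a\to0$ gives the theorem of \cite{BLS}. To reach positive exponents we add constant entries to $Z$ and $W$ that cancel in $Z+W^*$. We then use the classical formula
\begin{equation}\label{super}
r^p=\frac p\pi\sin\frac{\pi p}2\int_0^\infty\log(1+y^2r^2)\,\frac{dy}{y^{p+1}},\qquad r\ge0,\quad0<p<2.
\end{equation}

\begin{proposition}\label{key}
Let $z$ and $w$ be $d\times n$ and $n\times d$ matrix functions, analytic in a neighbourhood of $\overline\D$. Suppose that the eigenvalues of $w(0)z(0)$ are nonnegative and that $\frac1n\int\|z+w^*\|_{S_1}\,dm\le A$. Then, for $y>0$ and $0<p<1$,
\begin{equation}\label{logineq}
\frac1n\int\log\det(I+y^2z^*z)\,dm\le2\arsinh\frac{Ay}2,
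\end{equation}
\begin{equation}\label{pineq}
\frac1n\int\|z\|_{S_p}^p\,dm\le(A_pA)^p.
\end{equation}
If $n=1$, then $|z|$ may be replaced by $\max\{|z|,|w|\}$ in both inequalities.
\end{proposition}

\begin{proof}
Put $\sigma=1/y$ and
\begin{equation}\label{ZW}
Z=\begin{pmatrix}z\\ \sigma I\end{pmatrix},\qquad W=\begin{pmatrix}w&-\sigma I\end{pmatrix}.
\end{equation}
Then $Z^*Z=\sigma^2I+z^*z$, $WZ=wz-\sigma^2I$ and $\|Z+W^*\|_{S_1}=\|z+w^*\|_{S_1}$. Proposition \ref{geom} with $a=\sigma^2$ gives \eqref{logineq}.

If $Ay=2\sinh\omega$, then $|1-\zeta|^2+A^2y^2=|e^\omega-e^{-\omega}\zeta|^2$ on $\T$. Therefore
\begin{equation}\label{kernel}
\int\log\Big(1+\frac{A^2y^2}{|1-\zeta|^2}\Big)\,dm=2\arsinh\frac{Ay}2.
\end{equation}
Now \eqref{pineq} follows from \eqref{logineq}, \eqref{kernel} and \eqref{super} by Tonelli's theorem.
\end{proof}

Let $\mu$ be a vector or matrix measure and let $\rho<1$. Take $z(\zeta)=P_+\mu(\rho\zeta)$ and $w(\zeta)=P_-\mu(\rho\zeta)^*$. Then $w(0)=0$, and $z+w^*$ is a Poisson mean of $\mu$, so we may take $A=\|\mu\|/n$. Letting $\rho\to1$ and using Fatou's lemma, we obtain \eqref{mainineq} and the first inequality of Theorem \ref{matrix}. In the latter, $\mu=I\delta_1$ gives equality.

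For Corollary \ref{conj}, take instead
$$z=P_+\mu(\rho\,\cdot)-\tfrac12\hat\mu(0),\qquad w^*=P_-\mu(\rho\,\cdot)+\tfrac12\hat\mu(0).$$
Then $w(0)z(0)=\frac14|\hat\mu(0)|^2\ge0$ and $|\tilde\mu(\rho\,\cdot)|=|z-w^*|\le2\max\{|z|,|w|\}$.

Finally, take the constant functions $z=\TT X$ and $w=(X-\TT X)^*$. The product $wz$ is strictly upper triangular, so Proposition \ref{key} applies. It gives the second inequality of Theorem \ref{matrix}, and also
\begin{equation}\label{detT}
\log\det\big(I+y^2(\TT X)^*\TT X\big)\le2n\arsinh\frac{y\|X\|_{S_1}}{2n}.
\end{equation}
When all entries of $X$ equal $1$, we have $\|X\|_{S_1}=n$, and the two sides of \eqref{detT} differ by at most $\log2$; see \eqref{uniform} below. Divide by $n$ and let $n\to\infty$. By \eqref{super}, \eqref{kernel} and Fatou's lemma, the constant $A_p$ cannot be lowered.

\section{\textbf{Proofs of Lemmas \ref{scalar} and \ref{mat}}}

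As in \cite{MEL}, we minimize in one variable and evaluate at the stationary point. Here that variable is $\lambda$.

\begin{proof}[Proof of Lemma \ref{scalar}]
By continuity we may assume that $|z|\ne|w|$. Put $t=zw$ and $A=|z+\overline w|$, write $\xi(\lambda)$ for the root in the definition of $E_\lambda(t)$, and let
$$\Phi(\lambda)=\frac A\lambda-E_\lambda(t)=\log\Big|\frac{\lambda+\xi}2\Big|+\frac{A-\Re\xi}\lambda.$$
This function is continuous. Except at the possible zero of $\xi$, we have $\xi'=\lambda/\xi$. Hence
$$\Phi'(\lambda)=\Re\Big(\frac1\xi-\frac1\xi+\frac\xi{\lambda^2}\Big)-\frac A{\lambda^2}=\frac{\Re\xi(\lambda)-A}{\lambda^2}.$$
The identity $2(\Re\xi)^2=|\lambda^2+4t|+\lambda^2+4\Re t$ shows that $\Re\xi$ is nondecreasing in $\lambda$ and tends to infinity. At $\lambda=0$,
$$(\Re\xi)^2=2|t|+2\Re t<|z|^2+|w|^2+2\Re t=A^2.$$
Thus $\Phi$ attains its minimum at a point $\lambda_0>0$ where $\Re\xi=A$.

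At this point put $z_0=\frac12(\xi+\lambda_0)$ and $w_0=\frac12(\xi-\lambda_0)$. Then $z_0w_0=t$ and $z_0+\overline{w_0}=\Re\xi=A$. Consequently
$$|z_0||w_0|=|z||w|,\qquad|z_0|^2+|w_0|^2=A^2-2\Re t=|z|^2+|w|^2.$$
Since $|z_0|\ge|w_0|$, it follows that $|z_0|=\max\{|z|,|w|\}$. Finally, $\Phi(\lambda)\ge\Phi(\lambda_0)=\log|z_0|$.
\end{proof}

The passage to matrices uses the standard simultaneous triangularization of the two factors of a product, and we claim no novelty for this device. For recent work on sharp noncommutative Hilbert and Riesz inequalities, see \cite{LONG}.

\begin{proof}[Proof of Lemma \ref{mat}]
We may assume that $Z$ has rank $n$. Choose a unitary $V$ for which $V^*WZV$ is upper triangular. Write $ZV=UR$, where $U^*U=I$ and $R$ is an invertible upper triangular $n\times n$ matrix. Then
$$S=V^*WU=(V^*WZV)R^{-1}$$
is upper triangular too. The eigenvalues of $WZ$ are the numbers $S_{jj}R_{jj}$, and $\det(Z^*Z)=\prod_j|R_{jj}|^2$. Since $U^*(Z+W^*)V=R+S^*$,
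\begin{equation}\label{diag}
\|Z+W^*\|_{S_1}\ge\sum_j|R_{jj}+\overline{S_{jj}}|.
\end{equation}
Now apply Lemma \ref{scalar} to the pairs $(R_{jj},S_{jj})$ and add. If $n=1$, apply the result also to the transposed pair $(W^{\mathsf T},Z^{\mathsf T})$, for which the right side is the same.
\end{proof}

\section{\textbf{Integral means on smaller circles}}

We prove Theorem \ref{radii}. Assume that $\|\mu\|=1$, and write $d\mu=e\,d|\mu|$, where $e(\eta)$ is a unit column vector. By \eqref{super}, it suffices to show that for every $\sigma>0$,
\begin{equation}\label{goal}
\int\log\big(\sigma^2+|P_+\mu(\rho\zeta)|^2\big)\,dm\le\int\log\big(\sigma^2+|1-\rho\zeta|^{-2}\big)\,dm.
\end{equation}
This gives the theorem for $p<2$, and Minkowski's inequality covers the other exponents.

Define $\kappa\in(0,\rho)$, $\Delta>0$ and $c\in(0,1)$ by
$$\kappa+\frac1\kappa=\rho+\frac1\rho+\frac1{\sigma^2\rho},\qquad\Delta^2\kappa=\sigma^2\rho,\qquad c=\frac{\rho-\kappa}{1-\rho\kappa}.$$
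Put $k(\zeta)=1/(1-\rho\zeta)$ and $\beta(\zeta)=(\zeta-\rho)/(1-\rho\zeta)$. On $\T$ we have
\begin{equation}\label{ids}
\sigma^2+|k|^2=\Delta^2\Big|\frac{1-\kappa\zeta}{1-\rho\zeta}\Big|^2,\qquad1+c\beta=\frac{1-\rho^2}{1-\rho\kappa}\cdot\frac{1-\kappa\zeta}{1-\rho\zeta},\qquad\beta\overline k=\zeta k.
\end{equation}
In particular, the right side of \eqref{goal} equals $2\log\Delta$.

We apply Proposition \ref{geom}, with $n=1$, to
$$Z(\zeta)=\int\begin{pmatrix}k(\zeta\bar\eta)e(\eta)\\ \sigma\end{pmatrix}d|\mu|(\eta),\qquad W(\zeta)=c\int\begin{pmatrix}\zeta\bar\eta\,k(\zeta\bar\eta)e(\eta)^*&\sigma\beta(\zeta\bar\eta)\end{pmatrix}d|\mu|(\eta).$$
Here $|Z|^2=\sigma^2+|P_+\mu(\rho\zeta)|^2$ and $W(0)Z(0)=-c\rho\sigma^2=-c\kappa\Delta^2$. By the last identity in \eqref{ids}, for $\zeta\in\T$,
$$Z(\zeta)+W(\zeta)^*=\int\Big(1+c\,\overline{\beta(\zeta\bar\eta)}\Big)\begin{pmatrix}k(\zeta\bar\eta)e(\eta)\\ \sigma\end{pmatrix}d|\mu|(\eta).$$
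The triangle inequality and the first two identities now give
$$\int|Z+W^*|\,dm\le\frac{\Delta(1-\rho^2)}{1-\rho\kappa}\int\Big|\frac{1-\kappa\zeta}{1-\rho\zeta}\Big|^2dm=\Delta\,\frac{1+\kappa^2-2\rho\kappa}{1-\rho\kappa}=\Delta(1-c\kappa).$$
With $A=\Delta(1-c\kappa)$ and $a=c\kappa\Delta^2$ we have $\frac12(A+\sqrt{A^2+4a})=\Delta$. Hence $\int\log|Z|\,dm\le\log\Delta$, which is \eqref{goal}.

\section{\textbf{The extremal measures}}

Let $\mu$ be a complex measure with $\|\mu\|=1$ and $\|P_+\mu\|_p=A_p$. Put $z=P_+\mu$, $w=\overline{P_-\mu}$ and $t=zw$. By Fatou's lemma, \eqref{logineq} holds for the boundary values of $z$, with $A=1$. By \eqref{super}, it must be an equality for almost every $y$. Fix such a $y$, and put $\sigma=1/y$ and $\lambda=\sqrt{1+4\sigma^2}$.

By Lemma \ref{mat} applied to \eqref{ZW}, the function
$$\Psi=\frac{|z+\overline w|}\lambda-E_\lambda(t-\sigma^2)-\frac12\log(\sigma^2+|z|^2)$$
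is nonnegative in $\D$. For $\rho<1$,
\begin{multline*}
\int\Psi(\rho\zeta)\,dm+\Big[\int E_\lambda(t(\rho\zeta)-\sigma^2)\,dm-E_\lambda(-\sigma^2)\Big]\\
\le\log\frac{1+\lambda}2-\frac12\int\log(\sigma^2+|z(\rho\zeta)|^2)\,dm.
\end{multline*}
The right side tends to $0$ as $\rho\to1$. The bracket is nonnegative and nondecreasing in $\rho$, so it vanishes identically. Also, $\Psi=0$ a.e.\ on $\T$ by Fatou's lemma.

Since the bracket vanishes, \eqref{trE} and Jensen's formula show that $1+u\lambda^{-2}(t-\sigma^2)$ has no zeros in $\D$ for almost every $u\in(0,4)$. Thus $t$ omits almost every point of $(-\infty,-\frac14]$. Either $t\equiv0$ or $t(\D)$ is open, so $t$ omits the whole ray. Therefore
$$t=\frac\psi{(1-\psi)^2},$$
where $\psi:\D\to\D$ is analytic and $\psi(0)=0$.

At a boundary point where $\Psi=0$, equality holds in \eqref{diag}. This means that $Z+W^*=(z+\overline w,0)^{\mathsf T}$ is parallel to $Z=(z,\sigma)^{\mathsf T}$. Hence $z+\overline w=0$ and $t=-|z|^2$. If $|z|<\frac12$ at this point, then $x=\sqrt{1-4|z|^2}$ is positive and
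$$\Psi=\frac12\log\frac{\lambda+x}{\lambda-x}-\frac x\lambda>0,$$
a contradiction. So $t\le-\frac14$ a.e.\ on $\T$, which means that $\psi$ is inner. It follows that $|z|=|w|=|1-\psi|^{-1}$ a.e. The $H^p$ functions $\theta_1=(1-\psi)z$ and $\theta_2=(1-\psi)w$ are therefore inner. Moreover, $\theta_1\theta_2=\psi$ and $\theta_2(0)=0$. This proves \eqref{extremal}.

Conversely, let $z$ and $w$ be the two quotients in \eqref{extremal}, and let $\psi=\theta_1\theta_2$. In $\D$,
$$|z+\overline w|=\frac{\big|\theta_1(1-|\theta_2|^2)+\overline{\theta_2}(1-|\theta_1|^2)\big|}{|1-\psi|^2}\le\frac{(|\theta_1|+|\theta_2|)(1-|\psi|)}{|1-\psi|^2}\le\Re\frac{1+\psi}{1-\psi}.$$
Hence $z+\overline w$ is the Poisson integral of a measure $\mu$ with $\|\mu\|\le1$, and $P_+\mu=z$. An inner function vanishing at $0$ preserves $m$, so $\|z\|_p=A_p$. Then $\|\mu\|=1$ by \eqref{mainineq}. This completes the proof of Theorem \ref{main}.

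\section{\textbf{The norm of triangular truncation}}

Inequality \eqref{detT} handles large $y$ in \eqref{super}. For the remaining $y$ we use the classical description of a Stieltjes string by a first order system and its Pr\"ufer angle. Below, $C$ denotes an absolute constant and $\|\cdot\|$ is the norm of $L^2(0,1)$.

\subsection{\textit{Step 1: reduction to a differential equation}}
The extreme points of the unit ball of $S_1$ have rank one, and $\TT$ commutes with multiplication by diagonal unitaries on either side. Hence $K_n$ is the maximum of $\|B\|_{S_1}$ over the matrices
$$B=\TT X,\qquad X=\big(\sqrt{a_ib_j}\big)_{i,j=1}^n,$$
where $a$ and $b$ are probability vectors. By \eqref{super} with $p=1$,
\begin{equation}\label{Dint}
\pi\|B\|_{S_1}=\int_0^\infty D(y)\,\frac{dy}{y^2},\qquad D(y)=\log\det(I+y^2B^*B).
\end{equation}
The minor of the triangular matrix of ones with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ equals $1$ if $i_1\le j_1<i_2\le j_2<\dots\le j_r$, and equals $0$ otherwise. By the Cauchy--Binet formula,
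\begin{equation}\label{chains}
e^{D(y)}=\sum_{r\ge0}y^{2r}\sum_{i_1\le j_1<i_2\le\dots\le j_r}a_{i_1}b_{j_1}\cdots a_{i_r}b_{j_r}.
\end{equation}

Divide $[0,1]$ into consecutive intervals of lengths $a_1/2,b_1/2,\dots,a_n/2,b_n/2$. Let $h=1$ on the $a$-intervals and $h=-1$ on the $b$-intervals. Consider the system
\begin{equation}\label{ode}
u'=y(1-h)v,\qquad v'=y(1+h)u,\qquad u(0)=1,\quad v(0)=0.
\end{equation}
An $a$-interval adds $ya_ju$ to $v$, and a $b$-interval adds $yb_jv$ to $u$. Thus \eqref{chains} says that $e^{D(y)}=u(1)$.

Formula \eqref{chains} and this recursion remain valid for nonnegative vectors $a,b$ with arbitrary sums. Suppose that all $a_j$ are equal, all $b_j$ are equal, and $y\sqrt{a_jb_j}=2\sinh\omega$. Each pair of steps is then a matrix with determinant $1$ and trace $2\cosh2\omega$. Solving the resulting recurrence gives
\begin{equation}\label{uniform}
D(y)=\log\frac{\cosh(2n+1)\omega}{\cosh\omega}\ge2n\omega-\log2.
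\end{equation}

We also record an integral. Let $0<\tau\le1$, $0<Y\le n$ and $s=\tau Y/2n$. Then
\begin{equation}\label{tail}
\begin{split}
\int_Y^\infty2n\arsinh\frac{\tau y}{2n}\,\frac{dy}{y^2}&=\tau\Big(\frac{\arsinh s}s+\arsinh\frac1s\Big)\\
&=\tau\Big(1+\log\frac{4n}{\tau Y}\Big)+O\Big(\frac{Y^2}{n^2}\Big).
\end{split}
\end{equation}

\subsection{\textit{Step 2: small values of $y$}}
For $0<x<1$ put
$$k_y(x)=\frac{\sinh y(1-2x)}{\cosh y},\qquad\Lambda_Y(x)=\int_0^Yk_y(x)\,\frac{dy}y,\qquad\Lambda(x)=\log\cot\frac{\pi x}2.$$
Integrating the formula $\int_0^\infty\frac{\cosh\alpha y}{\cosh y}\,dy=\frac\pi2\sec\frac{\pi\alpha}2$ in $\alpha$, we see that $\Lambda_Y\to\Lambda$ as $Y\to\infty$. Also $|\Lambda_Y|\le|\Lambda|$, $\int_0^1\Lambda=0$ and $\|\Lambda\|=\pi/2$.

\begin{lemma}\label{low}
Suppose that $h=H+g'$, where $H$ is bounded and $g$ is Lipschitz, with $g(0)=g(1)=0$ and $|g|\le\varepsilon$. For $Y\ge2$ put
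$$\mathcal R=\int_0^YD(y)\,\frac{dy}{y^2}-\Big(\log\frac{4Y}\pi+\gamma-1\Big)-\int_0^1H\Lambda_Y,$$
$$\mathcal E=(\|H\|^2+\varepsilon)\log Y+\varepsilon^2Y^2+Y^{-1}.$$
Then $\mathcal R\le C\mathcal E$. If $\sqrt Y\|H\|+Y\varepsilon\le\frac1{10}$, then also $\mathcal R\ge-C\mathcal E$.
\end{lemma}

\begin{proof}
In \eqref{ode} we have $u\ge1$ and $v\ge0$. Write $v/u=\tan\varphi$ with $0\le\varphi<\frac\pi2$. Since $(u^2+v^2)'=4yuv$,
$$\varphi'=y(\cos2\varphi+h),\qquad D(y)=y\int_0^1\sin2\varphi+\log\cos\varphi(1).$$
The solution for $h=0$ is $\varphi_0=\arctan\tanh yx\in[0,\frac\pi4)$. For it, the last expression equals $\log\cosh y$.

\emph{Size of $\delta=\varphi-\varphi_0$.} We have $\delta'=y(h-q\delta)$, where
$$q=2\sin(\varphi+\varphi_0)\frac{\sin\delta}\delta\ge\frac4\pi\sin\varphi_0.$$
Thus $q\ge0$ everywhere, and $q\ge\frac12$ for $x\ge1/y$. Hence $\delta(x)=y\int_0^xG(x,s)h(s)\,ds$, where
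$$G(x,s)=\exp\Big(-y\int_s^xq\Big)\le\min\{1,2e^{-y(x-s)/2}\}.$$
The kernel $G$ is nondecreasing in $s$, so an integration by parts bounds the contribution of $g'$ to $\delta(x)$ by $2y\varepsilon$. We estimate the contribution of $H$ by Young's inequality and by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{delta}
\|\delta\|\le4\min\{1,y\}\|H\|+2y\varepsilon,\qquad|\delta(1)|\le2\min\{y,\sqrt y\}\|H\|+2y\varepsilon.
\end{equation}

\emph{Linearization.} By Taylor's formula,
$$D(y)-\log\cosh y=2y\int_0^1\delta\cos2\varphi_0-\delta(1)\tanh y+r_1,\qquad\delta'=y(h-2\delta\sin2\varphi_0+r_2),$$
where $|r_2|\le2\delta^2$. The functions $\sin2\varphi$ and $\log\cos\varphi$ are concave on $[0,\frac\pi2)$, so $r_1\le0$. If $|\delta(1)|\le\frac15$, then $\varphi(1)\le\frac\pi3$, and so $r_1\ge-2y\|\delta\|^2-2\delta(1)^2$.

Since $\sin2\varphi_0=\tanh2yx$ and $\cos2\varphi_0=1/\cosh2yx$, one checks that
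$$2yk_y\sin2\varphi_0-k_y'=2y\cos2\varphi_0,\qquad k_y(1)=-\tanh y.$$
Integrating $(k_y\delta)'$ over $[0,1]$, we obtain
\begin{equation}\label{lin}
D(y)-\log\cosh y=y\int_0^1k_yH+y\int_0^1k_y(g'+r_2)+r_1.
\end{equation}
Here $|\int k_yg'|=|\int k_y'g|\le2\varepsilon\tanh y$ and $|\int k_yr_2|\le2\|\delta\|^2$.

Now integrate \eqref{lin} against $dy/y^2$ over $(0,Y)$ and use \eqref{delta}. Under the extra hypothesis, \eqref{delta} gives $|\delta(1)|\le\frac15$ for all $y\le Y$. The main term is
$$\int_0^Y\log\cosh y\,\frac{dy}{y^2}=\int_0^Y\frac{\tanh y}y\,dy-\frac{\log\cosh Y}Y=\log\frac{4Y}\pi+\gamma-1+O(Y^{-1}),$$
by the classical evaluation $\int_0^Yy^{-1}\tanh y\,dy=\log(4e^\gamma Y/\pi)+O(e^{-2Y})$.
\end{proof}

\subsection{\textit{Step 3: the upper bound}}
Let $a,b$ be arbitrary probability vectors. Put $\ell=\log n$ and
$$Y_0=\ell^2,\qquad N=\lceil\ell^4\rceil,\qquad Y_1=\ell^6.$$
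Let $H$ be the step function obtained by averaging $h$ over the $N$ intervals $[\frac{i-1}N,\frac iN]$. Lemma \ref{low} applies with $\varepsilon=2/N$ and gives
\begin{equation}\label{u1}
\int_0^{Y_0}D\,\frac{dy}{y^2}\le\log\frac{4Y_0}\pi+\gamma-1+\frac\pi2\|H\|+C\|H\|^2\log\ell+O(\ell^{-2}).
\end{equation}
By \eqref{detT} we have $D(y)\le y$, and so
\begin{equation}\label{u2}
\int_{Y_0}^{Y_1}D\,\frac{dy}{y^2}\le\log\frac{Y_1}{Y_0}.
\end{equation}

For $y\ge Y_1$ we split $X$ into blocks. We may replace a pair $(a_j,b_j)$ by two pairs $(a',0),(a'',b_j)$ with $a'+a''=a_j$, or by $(a_j,b'),(0,b'')$ with $b'+b''=b_j$. This changes neither $h$ nor $D$. After at most $N$ such replacements, the matrix has size $n'\le n+N$, and each point $i/N$ is the right endpoint of a pair. The indices then fall into $N$ consecutive blocks.

Let $X'$ be the block diagonal part of $X$. On the $i$th block, the sums of $a$ and $b$ are $(1+H_i)/N$ and $(1-H_i)/N$, where $H_i$ is the value of $H$. Therefore
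$$\|X'\|_{S_1}=\int_0^1\sqrt{1-H^2}\le\tau:=1-\tfrac12\|H\|^2.$$
Each block row of $B-\TT X'$ has rank at most one, so $s_{j+N}(B)\le s_j(\TT X')$. Also, $s_j(B)\le\|B\|_{S_2}\le1$. Applying \eqref{detT} to $X'$, we find
$$D(y)\le2n'\arsinh\frac{\tau y}{2n'}+N\log(1+y^2).$$
By \eqref{tail} and the inequality $\tau\log(1/\tau)\le1-\tau$,
\begin{equation}\label{u3}
\int_{Y_1}^\infty D\,\frac{dy}{y^2}\le1+\log\frac{4n}{Y_1}-\frac{\|H\|^2}2\log\frac{4n}{Y_1}+O(\ell^{-2}\log\ell).
\end{equation}
Adding \eqref{u1}, \eqref{u2} and \eqref{u3} gives
$$\pi\|B\|_{S_1}\le\ell+\gamma+\log\frac{16}\pi+\frac\pi2\|H\|-\frac{\|H\|^2}2(\ell-C\log\ell)+O(\ell^{-2}\log\ell).$$
The two terms containing $H$ add up to at most $\pi^2/(8(\ell-C\log\ell))$. All estimates are uniform in $a$ and $b$, so
$$\pi K_n\le\ell+\gamma+\log\frac{16}\pi+\frac{\pi^2}{8\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big).$$

\subsection{\textit{Step 4: the lower bound}}
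Now fix $N$, and let $\Lambda^{(N)}$ be the step function obtained by averaging $\Lambda$ over the intervals $[\frac{i-1}N,\frac iN]$. In this step the error terms may depend on $N$. Since $K_n$ is nondecreasing, we may assume that $N$ divides $n$.

Put $H=\Lambda^{(N)}/\ell$, with values $H_1,\dots,H_N$. For $j$ in the $i$th block of $n/N$ consecutive indices, let
$$a_j=\frac{1+H_i}n,\qquad b_j=\frac{1-H_i}n.$$
For large $n$ these are probability vectors. The function $h-H$ has mean zero on each interval $[\frac{j-1}n,\frac jn]$. Hence both parts of Lemma \ref{low} apply with $\varepsilon=2/n$ and $Y=\ell^{3/2}$. We have $\mathcal E=o(1/\ell)$ and $\int\Lambda^{(N)}\Lambda_Y\to\|\Lambda^{(N)}\|^2$, so
$$\int_0^YD\,\frac{dy}{y^2}=\log\frac{4Y}\pi+\gamma-1+\frac{\|\Lambda^{(N)}\|^2}\ell+o\Big(\frac1\ell\Big).$$

For $y\ge Y$, keep in \eqref{chains} only the terms in which each pair $(i_s,j_s)$ lies within one block. Their sum is the product of the corresponding sums for the blocks. By \eqref{uniform},
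$$D(y)\ge\frac1N\sum_{i=1}^N2n\arsinh\frac{y\sqrt{1-H_i^2}}{2n}-N\log2.$$
Then \eqref{tail} gives
\begin{align*}
\int_Y^\infty D\,\frac{dy}{y^2}&\ge\Big(1+\log\frac{4n}Y\Big)\int_0^1\sqrt{1-H^2}-o\Big(\frac1\ell\Big)\\
&=1+\log\frac{4n}Y-\frac{\|\Lambda^{(N)}\|^2}{2\ell}-o\Big(\frac1\ell\Big).
\end{align*}
Adding the two estimates and using \eqref{Dint}, we obtain
$$\liminf_{n\to\infty}\ \ell\Big(\pi K_n-\ell-\gamma-\log\frac{16}\pi\Big)\ge\frac12\|\Lambda^{(N)}\|^2.$$
As $N\to\infty$, the right side tends to $\frac12\|\Lambda\|^2=\pi^2/8$. Together with Step 3, this proves Theorem \ref{trunc}.

\begin{thebibliography}{99}

\bibitem{ACN}
J. R. Angelos, C. C. Cowen and S. K. Narayan, \textit{Triangular truncation and finding the norm of a Hadamard multiplier}, Linear Algebra Appl. \textbf{170} (1992), 117--135.

\bibitem{BAE}
A. Baernstein II, \textit{Some sharp inequalities for conjugate functions}, Indiana Univ. Math. J. \textbf{27} (1978), 833--852.

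\bibitem{BLS}
O. F. Brevig, A. Llinares and K. Seip, \textit{Critical exponents of the Riesz projection}, arXiv preprint, 2024.

\bibitem{CMR}
J. A. Cima, A. L. Matheson and W. T. Ross, \textit{The Cauchy Transform}, Math. Surveys Monogr. \textbf{125}, Amer. Math. Soc., Providence, 2006.

\bibitem{DAVIS1}
B. Davis, \textit{On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. \textbf{44} (1974), 307--311.

\bibitem{DAVIS2}
B. Davis, \textit{On Kolmogorov's inequalities $\|\tilde f\|_p\le C_p\|f\|_1$, $0<p<1$}, Trans. Amer. Math. Soc. \textbf{222} (1976), 179--192.

\bibitem{DUREN}
P. Duren, \textit{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{FL}
X. Fu and D. Li, \textit{On the contractivity of the Riesz projection}, arXiv:2609.08603.

\bibitem{HKU}
M. Henzinger, N. P. Kalinin and J. Upadhyay, \textit{Normalized square root: sharper matrix factorization bounds for differentially private continual counting}, arXiv preprint, 2025.

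\bibitem{HV}
B. Hollenbeck and I. E. Verbitsky, \textit{Best constants for the Riesz projection}, J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem{KP}
S. Kwapie\'n and A. Pe\l czy\'nski, \textit{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{LONG}
Z. Long, \textit{Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections}, arXiv:2610.10158.

\bibitem{MAT}
R. Mathias, \textit{The Hadamard operator norm of a circulant and applications}, SIAM J. Matrix Anal. Appl. \textbf{14} (1993), 1152--1167.

\bibitem{MEL}
P. Melentijevi\'c, \textit{Hollenbeck--Verbitsky conjecture on best constant inequalities for analytic and co-analytic projections}, arXiv preprint, 2022.

\bibitem{OS}
A. Os\k{e}kowski, \textit{Sharp weak-type inequalities for Hilbert transform and Riesz projection}, Israel J. Math. \textbf{192} (2012), 429--448.

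\end{thebibliography}
\end{document}
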